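\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,mathptmx}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Oh}{\mathcal{O}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Representations that disappear in characteristic two]{Representations of 3--manifold groups that disappear in characteristic two}
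\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over the complex numbers, every closed hyperbolic 3--manifold and every homology sphere other than $S^3$ has an irreducible $\SL_2$--representation. We study how much of this survives in positive characteristic. If a 3--manifold contains the non-orientable surface of genus three, then its representations in characteristic 2 are governed by a second 3--manifold, obtained by cutting and regluing. This gives, for each $N\ge 0$, infinitely many closed hyperbolic 3--manifolds with exactly $N$ irreducible characters in characteristic 2. A homology sphere other than $S^3$ with no incompressible surface of genus at least two has an irreducible representation in every characteristic. In contrast, infinitely many closed hyperbolic 3--orbifolds have perfect fundamental group and only the trivial representation in characteristic 2. We also trace the three ramification examples of Garden and Tillmann to surfaces of Euler characteristic $-1$.
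\end{abstract}

\maketitle

\section{Introduction}

The theory of Culler and Shalen \cite{CS} turns curves of $\SL_2$--characters of a 3--manifold into essential surfaces. Its applications rest on a supply of irreducible representations, and over $\C$ this supply is reliable. A hyperbolic structure provides one, and Zentner \cite{Ze} proved that every integer homology sphere other than $S^3$ has one.

Garden and Tillmann \cite{GT} developed the theory over an arbitrary algebraically closed field, following work of Paoluzzi and Porti on knots \cite{PP}. By computation they found three hyperbolic manifolds whose varieties of characters \emph{ramify}, that is, change their shape, in characteristic 2. One of these, {\tt m019(3,4)}, loses all of its irreducible representations. They pose the problem of finding the topological causes of ramification. Motivated by the detection of prime decompositions, they also ask whether every homology sphere other than $S^3$ has a non-central representation in characteristic 2.

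In this paper, we identify a cause of ramification that accounts for all three examples, and we use it to show that infinitely many closed hyperbolic 3--manifolds lose all of their irreducible representations. We answer the question on homology spheres affirmatively in the absence of incompressible surfaces of higher genus, and negatively for hyperbolic orbifolds. \emph{We do not settle it for all homology spheres.}

The closest earlier work concerns Klein bottles. Friedl, Gill and Tillmann \cite{FGT} gave a dichotomy for representations of the Klein bottle group, and Garden, Martin and Tillmann \cite{GMT} used Klein bottles to build infinite families of graph manifolds that ramify at 2. Representation varieties of non-orientable surfaces in characteristic 0 were studied by Benyash-Krivets and Chernousov \cite{BC}.

The results are arranged in four sections.

Section~\ref{sec:half} \textbf{(Square roots and the half twist)} In characteristic 2, a matrix other than the identity has at most one square root in $\SL_2$. For an irreducible representation of the one-holed torus, the square root of the boundary is therefore forced to induce the half twist (Proposition~\ref{prop:half}).

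Section~\ref{sec:dyck} \textbf{(3--manifolds containing Dyck's surface)} Dyck's surface is the connected sum of three projective planes. To a 3--manifold $M$ containing it we associate a 3--manifold $Y$, and we match representations of $M$ in characteristic 2 with representations of $Y$ (Theorem~\ref{thm:general}). For open books of genus one, the irreducible characters of $M$ correspond exactly to the non-trivial characters of $Y$ (Theorem~\ref{thm:book}). We show that $M$ can be hyperbolic while $Y$ is a lens space. Hence, for every $N\ge0$, infinitely many closed hyperbolic 3--manifolds have exactly $N$ irreducible characters in characteristic 2 (Theorem~\ref{thm:main}).

Section~\ref{sec:spheres} \textbf{(Homology spheres and prime decomposition)} Zentner's theorem holds in every characteristic for homology spheres with no incompressible surface of genus at least two (Theorem~\ref{thm:spheres}). On the other hand, infinitely many perfect cocompact lattices in $\PSL_2(\C)$ have no non-trivial representation in characteristic 2 (Theorem~\ref{thm:orbifold}).

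Section~\ref{sec:zoo} \textbf{(Back at the zoo)} We explain the examples of \cite{GT} by hand. A pair of pants accounts for {\tt m137}, and the relation of Dyck's surface accounts for {\tt m019(3,4)} and {\tt m188(2,3)}.

Unless we say otherwise, $\F$ is an algebraically closed field of characteristic 2 and representations take values in $\SL_2(\F)$. All 3--manifolds are compact, connected and orientable. The identity matrix is $E$, and $[x,y]=xyx^{-1}y^{-1}$.

\section{Square roots and the half twist}\label{sec:half}

\subsection{Matrices in characteristic 2}

\begin{lemma}\label{lem:matrices}
Let $A,B\in\SL_2(\F)$.
\begin{enumerate}
\item $A^2=\tr(A)A+E$ and $\tr(A^2)=\tr(A)^2$. In particular, $A^2=E$ if and only if $\tr A=0$, and no element has order four.
\item If $A^2=B^2\neq E$, then $A=B$.
\item The pair $(A,B)$ is irreducible if and only if $\tr[A,B]\neq0$. In this case its centraliser is $\{E\}$, and it is determined up to conjugacy by $\tr A$, $\tr B$ and $\tr AB$.
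\end{enumerate}
\end{lemma}

\begin{proof}
The identities in (1) follow from the Cayley--Hamilton theorem. If $A^4=E$, then $\tr(A)^2=\tr(A^2)=0$, so $A^2=E$. In (2), the traces of $A$ and $B$ are non-zero and have equal squares. So they are equal, and $A=(A^2+E)/\tr A=B$. Part (3) is \cite[Lemma 7 and Proposition 10]{GT} together with Schur's lemma.
\end{proof}

\subsection{The half twist}

Let $T$ be a one-holed torus with a base point on its boundary. Write $F=\pi_1(T)=\langle g,h\rangle$, with boundary $c=[g,h]$. We identify automorphisms of $F$ fixing $c$ with mapping classes of $T$ fixing $\partial T$ pointwise.

Let $\iota$ be the automorphism inverting $g$ and $h$. The \textbf{half twist} is
\[
\delta(w)=gh\,\iota(w)\,(gh)^{-1},\qquad w\in F.
\]
Substitution gives $\delta(c)=c$ and $\delta^2(w)=cwc^{-1}$. The half twist generates the centre of the mapping class group of $T$. It is classical that $\iota$ does not change characters; the next result combines this fact with Lemma~\ref{lem:matrices}(2).

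\begin{proposition}[Square roots induce the half twist]\label{prop:half}
Let $\rho\colon F\to\SL_2(\F)$ satisfy $\rho(c)\neq E$. Then $\rho(c)$ has a square root in $\SL_2(\F)$ if and only if $\rho$ is irreducible. In this case the square root $B$ is unique, and
\[
B\rho(w)B^{-1}=\rho(\delta(w))\qquad\text{for all }w\in F.
\]
\end{proposition}

\begin{proof}
If $B^2=\rho(c)\neq E$, then $\tr\rho(c)=\tr(B)^2\neq0$, so $\rho$ is irreducible.

Conversely, let $\rho$ be irreducible. The representations $\rho$ and $\rho\iota$ have the same traces on $g$, $h$ and $gh$. Hence $\rho\delta=J\rho J^{-1}$ for some $J\in\SL_2(\F)$. Then $\rho\delta^2=J^2\rho J^{-2}$, so $\rho(c)^{-1}J^2$ centralises the image of $\rho$. Thus $J^2=\rho(c)$, and $J$ is the only square root by Lemma~\ref{lem:matrices}(2).
\end{proof}

\textbf{Dyck's surface} is the union of $T$ and a M\"obius band. Its fundamental group is
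\[
\langle F,b\mid b^2=c\rangle\cong\langle x,y,z\mid x^2y^2z^2\rangle .
\]
This group embeds in $\SL_2(\C)$. The following dichotomy shows that it does not embed in $\SL_2(\F)$.

\begin{corollary}\label{cor:xyz}
Let $x,y,z\in\SL_2(\F)$ satisfy $x^2y^2z^2=E$. Then
\[
x^2=y^2=z^2=E\qquad\text{or}\qquad (xyz)^2=[xy,yz]=E.
\]
\end{corollary}

\begin{proof}
Put $G=xy$, $H=yz$ and $B=(yzx)^{-1}$. Then $GH=x^{-1}z^{-1}$ and $[G,H]=B^2$. If $B^2=E$, the second alternative holds. Otherwise Proposition~\ref{prop:half} shows that $(G,H)$ is irreducible, and that conjugation by $(GH)^{-1}B=y^{-1}$ inverts both $G$ and $H$. So $y^2$ centralises the pair and equals $E$. It follows that $x^2=(Gy^{-1})^2=E$, and then $z^2=E$.
\end{proof}

\section{3--manifolds containing Dyck's surface}\label{sec:dyck}

\subsection{The correspondence}

Suppose that Dyck's surface is embedded in the interior of a 3--manifold $M$. Let $W$ be the complement of an open regular neighbourhood. The boundary of this neighbourhood is the orientation double cover of the surface. It is a union of two copies $T_-$ and $T_+$ of $T$, whose fundamental groups are included by $w\mapsto w$ and $w\mapsto bwb^{-1}$. We change the marking of $T_+$ by the half twist, and write $i_\pm\colon F\to\pi_1(W)$ for the resulting inclusions. Van Kampen's theorem then gives
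\[
\pi_1(M)=\big\langle\, \pi_1(W),\,b\ \big|\ b^2=i_-(c),\quad b\,i_-(w)\,b^{-1}=i_+(\delta(w))\ \text{ for } w\in F\,\big\rangle .
\]
The \textbf{companion} of $M$ is the 3--manifold $Y$ obtained from $W$ by folding $T_-$ onto $T_+$ according to these markings. It contains a copy of $T$, and
\[
\pi_1(Y)=\big\langle\,\pi_1(W)\ \big|\ i_-(w)=i_+(w)\ \text{ for } w\in F\,\big\rangle .
\]
The construction can be reversed, starting from any one-holed torus in any 3--manifold $Y$.

\begin{theorem}\label{thm:general}
Restriction to $\pi_1(W)$ gives a bijection between the representations $\rho$ of $\pi_1(M)$ with $\rho(b)^2\neq E$ and the representations of $\pi_1(Y)$ that are irreducible on $T$.
\end{theorem}

\begin{proof}
Let $\rho$ be a representation of $\pi_1(W)$ with $\rho(i_-(c))\neq E$. By Proposition~\ref{prop:half}, the relation $b^2=i_-(c)$ can be solved for $\rho(b)$ if and only if $\rho i_-$ is irreducible, and the solution is unique. For this solution the remaining relations read $\rho i_-\delta=\rho i_+\delta$. These are the relations of $\pi_1(Y)$.
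\end{proof}

\subsection{Open books}

For open books we can also account for the representations with $\rho(b)^2=E$. Let $\phi$ be a mapping class of $T$. Its mapping torus has fundamental group $\langle F,t\mid twt^{-1}=\phi(w)\rangle$, and Dehn filling along $t$ gives the \textbf{open book} $Y_\phi$. Let $M_\phi$ be the mapping torus of $\phi\delta$, with stable letter $b$, filled along $c^{-1}b^2$. Thus
\begin{align*}
\pi_1(Y_\phi)&=\langle\, F\mid \phi(w)=w\ \text{ for } w\in F\,\rangle,\\
\pi_1(M_\phi)&=\langle\, F,b\mid b^2=c,\ \ bwb^{-1}=\phi\delta(w)\ \text{ for } w\in F\,\rangle .
\end{align*}
The curve $c$ bounds a M\"obius band in the filling solid torus of $M_\phi$, and this completes a fibre to Dyck's surface.

The element $c^{-1}b^2$ acts on $F$ by $\delta^{-2}(\phi\delta)^2=\phi^2$. Hence the double cover of $M_\phi$ to which the fibre lifts is $Y_{\phi^2}$.

\begin{theorem}\label{thm:book}
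In characteristic 2, the irreducible characters of $M_\phi$ are in bijection with the characters of $Y_\phi$ other than the trivial one. The reducible characters of $Y_\phi$ correspond to representations of $M_\phi$ preserving a pair of lines.
\end{theorem}

\begin{proof}
As in Theorem~\ref{thm:general}, restriction to $F$ identifies the representations of $\pi_1(M_\phi)$ satisfying $\rho(c)\neq E$ with the irreducible representations of $F$ satisfying $\rho\delta=\rho\phi\delta$. The latter are the irreducible representations of $\pi_1(Y_\phi)$.

Now let $\rho$ be an irreducible representation of $\pi_1(M_\phi)$ with $\rho(c)=E$. Then $\rho(F)$ is an abelian normal subgroup of the image, and it is non-trivial because the image is not cyclic. If $\rho(F)$ had only one invariant line, the whole image would preserve that line. So it has exactly two, and $\rho(b)$ exchanges them. We may therefore assume that $\rho|_F=\chi\oplus\chi^{-1}$ for a non-trivial homomorphism $\chi\colon F\to\F^\times$, and that $\rho(b)$ is antidiagonal.

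Every antidiagonal matrix in $\SL_2(\F)$ has square $E$, and any two are conjugate by a diagonal matrix. The remaining relations say that $\chi\phi\delta=\chi^{-1}$. Since $\delta$ acts as $-1$ on homology, this means $\chi\phi=\chi$. So these representations are classified by the unordered pairs $\{\chi,\chi^{-1}\}$ of non-trivial homomorphisms $\pi_1(Y_\phi)\to\F^\times$. Each pair gives an irreducible representation, because $\chi\neq\chi^{-1}$ in characteristic 2. The same pairs classify the non-trivial reducible characters of $Y_\phi$.
\end{proof}

\subsection{A hyperbolic family}

Consider the Dehn twists
\[
R\colon (g,h)\mapsto(g,hg),\qquad L\colon (g,h)\mapsto(gh,h)
\]
about the curves $g$ and $h$. For $p,q\ge1$, let
\[
\phi=\phi_{p,q}=R^pLRL^q,\qquad n=2pq+p+q+1 .
\]
The manifolds $Y_\phi$ belong to a known family of genus one open books on lens spaces; see Baker \cite{Ba}. We only need their fundamental groups.

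\begin{lemma}\label{lem:lens}
The group $\pi_1(Y_\phi)$ is cyclic of order $n$, and $H_1(M_\phi)$ has order $2(n+4)$.
\end{lemma}

\begin{proof}
The relations $\phi(w)=w$ are equivalent to the relations $R^pLR(w)=L^{-q}(w)$. For $w=g$ and $w=h$ these are
\[
ghg^p=gh^{-q},\qquad hg^{p+1}hg^p=h .
\]
The second gives $h=g^{-2p-1}$, and the first then becomes $g^n=1$. The matrix $\phi_*$ of $\phi$ on homology has positive entries and $|\det(\phi_*-E)|=n$, so its trace is $n+2$. Hence $H_1(M_\phi)=\Z/2\oplus\operatorname{coker}(\phi_*+E)$ has order $2(n+4)$.
\end{proof}

We prove hyperbolicity in the double cover. Since $\phi^2=R^p(LR)L^qR^p(LR)L^q$, the manifold $Y_{\phi^2}$ is obtained from $Y_{(LR)^2}$ by surgery on four curves $K_1,\dots,K_4$, lying in four distinct pages. The surgery coefficients with respect to the pages are $\pm1/p$ and $\pm1/q$.

Let $\Omega$ be the exterior of these four curves, which does not depend on $p$ and $q$. Let $Z$ be the exterior of the binding in $\Omega$. The page containing $K_i$ meets $Z$ in a pair of pants $P_i$. The four pairs of pants cut $Z$ into four \textbf{blocks}. Each block is a copy of $T\times I$, with one of the curves at each end. In two blocks these curves are $h$ and $g$, with intersection number one. In the other two they are $g$ and $LR(h)=hgh$, with intersection number two.

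The Euler characteristic count below is in the spirit of Floyd and Hatcher \cite{FH}.

\begin{lemma}\label{lem:hyperbolic}
The interior of $\Omega$ has a complete hyperbolic structure of finite volume.
\end{lemma}

\begin{proof}
A Seifert fibered space with four boundary tori contains an essential torus. By Thurston's hyperbolisation theorem \cite{Th}, it therefore suffices to show that $\Omega$ is irreducible and atoroidal.

The pairs of pants are $\pi_1$--injective in the blocks, which are handlebodies. So they are incompressible in $Z$, and $Z$ is irreducible. Suppose that $\Omega$ contains an essential sphere, or that it is irreducible and contains an essential torus. Choose such a surface $\widehat S$ meeting the binding in the least possible number $k$ of points, and let $S=\widehat S\cap Z$.

\emph{Case $k=0$.} Then $S$ is an essential torus in $Z$. Isotope it to meet the pairs of pants minimally. The blocks have free fundamental groups, so the intersection is non-empty. It cuts $S$ into incompressible annuli, whose boundary circles are parallel in $P_i$ either to $\partial T$ or to $K_i$.

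The two curves of a block are linearly independent in homology. So an annulus joining the two ends of a block is parallel to $\partial T\times I$. An annulus with both boundary circles in one end is parallel to an annulus in that end \cite[\S3]{Wa}. By minimality, the latter is a neighbourhood of $K_i$. The type of a boundary circle thus determines the type of both adjacent annuli. It follows that $S$ is isotopic into a collar of one component of $\partial Z$, which is a contradiction.

\emph{Case $k>0$.} Minimality implies that $S$ is incompressible. It is not a boundary parallel annulus, so it is also $\partial$--incompressible. Isotope $S$ so that each of its boundary circles meets each $P_i$ once, all arcs of $S\cap P_i$ are essential in $P_i$, and all circles of $S\cap P_i$ are essential in both surfaces. Then $P_i$ contains $k/2$ arcs. They have both ends on $\partial T$ and miss $K_i$, so each represents $\pm[K_i]$ in $H_1(T,\partial T)=\Z^2$.

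Consider a component $D$ of the intersection of $S$ with a block, and suppose that $D$ is a disc. Let $u,v\in\Z^2$ be the classes of the two curves of the block. The arcs in $\partial D$ lie alternately in the two ends. The universal abelian cover of $T$ is the plane with small discs about the points of $\Z^2$ removed. Project $\partial D$ to $T$ and lift it to this cover. We obtain a null-homotopic loop. Apart from detours around its corners, it is homotopic to a closed lattice polygon whose sides are alternately $\pm u$ and $\pm v$.

Since $u$ and $v$ are independent, the number of sides is divisible by four. If there are exactly four sides, the polygon is a parallelogram. If in addition $|\det(u,v)|=2$, then $u\equiv v$ modulo 2, so the centre of the parallelogram is a lattice point. The loop winds once around this point, which is impossible.

Hence each disc uses at least four of the $k$ arcs in the ends of its block, and in two of the blocks it uses at least eight. All other pieces of $S$ have non-positive Euler characteristic, and there are $2k$ arcs in total. Therefore
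\[
\chi(S)\le 2\cdot\frac k4+2\cdot\frac k8-2k=-\frac{5k}4 .
\]
This contradicts $\chi(S)=\chi(\widehat S)-k\ge-k$.
\end{proof}

\begin{theorem}[Hyperbolic manifolds with few characters]\label{thm:main}
For every $N\ge0$, there are infinitely many closed hyperbolic 3--manifolds with exactly $N$ irreducible $\SL_2$--characters in characteristic 2, each of which belongs to a dihedral representation.

In particular, infinitely many closed hyperbolic 3--manifolds have no irreducible representation in characteristic 2. Their fundamental groups do not map onto $\PSL_2(2^k)$ for any $k\ge1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:hyperbolic} and the hyperbolic Dehn filling theorem \cite{Th}, $Y_{\phi^2}$ is hyperbolic when $p$ and $q$ are both large. A closed 3--manifold finitely covered by a hyperbolic one is hyperbolic \cite{GaMT}. So $M_\phi$ is hyperbolic for these $p$ and $q$.

Put $d=2N+1$. Choose a large $i$ and define $p$ by $2p+1=2^id-1$. There are arbitrarily large $j$ with $2^j\equiv2^i$ modulo $2p+1$. For each of them, define $q$ by
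\[
(2p+1)(2q+1)=2^jd-1 .
\]
The left-hand side equals $2n-1$, so $n=2^{j-1}d$. By Lemma~\ref{lem:lens}, $Y_\phi$ has no irreducible characters, and there are exactly $d$ homomorphisms $\pi_1(Y_\phi)\to\F^\times$. So $Y_\phi$ has exactly $N$ non-trivial characters, and Theorem~\ref{thm:book} applies. The order of $H_1(M_\phi)$ tends to infinity with $j$, so we obtain infinitely many manifolds.
\end{proof}

\section{Homology spheres and prime decomposition}\label{sec:spheres}

An embedded non-orientable surface forces non-trivial homology modulo 2, so Section~\ref{sec:dyck} cannot produce homology spheres. For these, one would like to reduce Zentner's representation modulo $p$. The difficulty is that its traces need not be integral at $p$. We show that non-integrality along tori does no harm.

\subsection{Reductions}

In this subsection and the next, $p$ is any prime. Let $\Oh$ be the ring of integers of $\overline{\Q}_p$, and let $\Bbbk$ be its residue field, which is an algebraic closure of $\Z/p$.

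Let $\rho\colon G\to\SL_2(\overline{\Q}_p)$ be a representation. It is \textbf{bounded} if it preserves a lattice, that is, a free $\Oh$--submodule of rank two. An invariant lattice and a choice of basis give a homomorphism $G\to\PGL_2(\Bbbk)$, which we call a \textbf{reduction} of $\rho$. The first part of the next lemma is a familiar change of lattice, as in Ribet \cite{Ri}.

\begin{lemma}\label{lem:reduction}
Let $G$ be finitely generated, and let $\rho$ be bounded and non-central.
\begin{enumerate}
\item $\rho$ has a non-trivial reduction.
\item If $G$ is abelian, then any two non-trivial reductions of $\rho$ are conjugate.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let the generators map to $A_j=\left(\begin{smallmatrix}a_j&b_j\\c_j&d_j\end{smallmatrix}\right)\in\SL_2(\Oh)$. The elements $b_j$, $c_j$ and $a_j-d_j$ generate a non-zero principal ideal $(\pi)$. So $A_j=d_jE+\pi N_j$, where the $N_j$ are integral and one of them is not scalar over $\Bbbk$. After conjugating in $\GL_2(\Oh)$, we may assume that the upper right entry of this $N_j$ is a unit. Now conjugate by a diagonal matrix that divides upper right entries by $\pi$. All the $A_j$ remain integral, and one of them is not scalar over $\Bbbk$.

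(2) Let $\Lambda$ be the commutative $\Oh$--algebra generated by $\rho(G)$, and let $V$ be an invariant lattice with non-trivial reduction. Some $\rho(\gamma)$ is not scalar on $V\otimes\Bbbk$, so $V$ has a basis of the form $v,\rho(\gamma)v$. Thus the map $\Lambda\to V$, $a\mapsto av$, is onto. It is injective because $\Lambda$ is commutative and acts faithfully. So the $G$--module $V$ is isomorphic to $\Lambda$, which does not depend on $V$.
\end{proof}

\begin{proposition}\label{prop:tree}
Let $\Gamma$ be the fundamental group of a finite tree of finitely generated groups, with abelian edge groups. Suppose that $\rho\colon\Gamma\to\SL_2(\overline{\Q}_p)$ is non-central and is bounded on each vertex group. Then there is a non-trivial homomorphism $\Gamma\to\PGL_2(\Bbbk)$.
\end{proposition}

\begin{proof}
For an oriented edge $e$, let $G_e$ be its group, and let $\Gamma_e$ be the group of the part of the tree ahead of $e$. Call $e$ \textbf{blocked} if some non-trivial reduction of $\rho|_{G_e}$ does not extend to $\Gamma_e$. By Lemma~\ref{lem:reduction}(2), no non-trivial reduction extends in this case. If $e$ is not blocked, then every reduction of $\rho|_{G_e}$ extends to $\Gamma_e$, including the trivial one.

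Suppose that no edge is blocked. Some vertex group has non-central image, and so has a non-trivial reduction. Extend this reduction across each edge leaving the vertex.

Otherwise, choose a blocked edge $e$ with as few vertices ahead of it as possible. The group of its terminal vertex contains $G_e$, so it has non-central image and hence a non-trivial reduction. The edges continuing on from this vertex are not blocked. So the reduction extends to a non-trivial homomorphism $\sigma\colon\Gamma_e\to\PGL_2(\Bbbk)$. The restriction of $\sigma$ to $G_e$ is a reduction that extends to $\Gamma_e$. Since $e$ is blocked, this restriction is trivial. We can therefore extend $\sigma$ by the trivial homomorphism on the rest of the tree.
\end{proof}

\subsection{Homology spheres}

\begin{theorem}\label{thm:spheres}
Let $Y\neq S^3$ be an integer homology sphere containing no incompressible surface of genus at least two. Then $\pi_1(Y)$ has an irreducible $\SL_2$--representation over every algebraically closed field.
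\end{theorem}

\begin{proof}
Passing to a prime summand, we may assume that $Y$ is irreducible. By \cite{Ze}, $\pi_1(Y)$ has an irreducible representation over $\C$. The Nullstellensatz gives one over a number field, which settles characteristic 0. It also gives a non-central representation $\rho\colon\pi_1(Y)\to\SL_2(K)$, where $K$ is a finite extension of $\Q_p$.

Consider the action on the tree of $\SL_2(K)$. By \cite[Proposition 2.3.1]{CS}, there is a possibly empty system of incompressible surfaces in $Y$ such that the group of each complementary piece fixes a vertex. By hypothesis these surfaces are tori, and they separate because $H_1(Y)=0$. So Proposition~\ref{prop:tree} gives a non-trivial homomorphism $\pi_1(Y)\to\PGL_2(\Bbbk)=\PSL_2(\Bbbk)$.

This homomorphism lifts to $\SL_2(\Bbbk)$ because $H^2(Y;\Z/2)=0$. The image of the lift is perfect and non-trivial. It is therefore not solvable, and so it is irreducible. Finally, $\Bbbk$ embeds in every algebraically closed field of characteristic $p$.
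\end{proof}

\begin{corollary}
Let $M$ be a closed 3--manifold. Suppose that no prime summand of $M$ is a homology sphere containing an incompressible surface of genus at least two. Then the prime decomposition of $M$ is detected in characteristic 2.
\end{corollary}

\begin{proof}
By \cite[\S5.1]{GT}, it suffices that every summand has a non-central representation. For homology spheres this is Theorem~\ref{thm:spheres}. The group of any other summand maps onto a cyclic group of prime order, which embeds non-centrally in $\SL_2(\F)$.
\end{proof}

\subsection{Orbifolds}

For orbifolds, the question of Garden and Tillmann has a negative answer. The construction uses the collapse of $p$--power torsion in characteristic $p$, a phenomenon that Paoluzzi and Porti \cite{PP} also exploit.

\begin{theorem}\label{thm:orbifold}
There are infinitely many perfect cocompact lattices in $\PSL_2(\C)$ whose only homomorphism to $\SL_2(\F)$ is the trivial one.
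\end{theorem}

\begin{proof}
Take a triangular prism with side faces $a,b,c$ and end faces $u,v$. Truncate the vertices $abu$, $bcv$ and $abv$, and call the new faces $x$, $y$ and $z$ respectively. For $k\ge3$, label the eighteen edges as follows.
\[
\begin{array}{c|l}
\text{label}&\text{edges}\\ \hline
2^k& ab\\
4& bc,\ ca\\
3& ua,\ ub,\ vb,\ vc,\ xu,\ yv,\ zv\\
2& uc,\ va,\ xa,\ xb,\ yb,\ yc,\ za,\ zb
\end{array}
\]
Give an edge labelled $m$ the angle $\pi/m$. Andreev's theorem \cite{RHD} applies to trivalent polyhedra with more than five faces and non-obtuse angles. It provides a compact hyperbolic realisation if the angle sum exceeds $\pi$ at each vertex, is less than $\pi$ on each prismatic 3--circuit, and is less than $2\pi$ on each prismatic 4--circuit. A circuit of faces is \emph{prismatic} if the edges it crosses are pairwise disjoint.

Here every vertex has type $(2,2,m)$, $(2,3,3)$ or $(2,3,4)$. The prismatic 3--circuits are $abc$, $abu$, $abv$ and $bcv$, of types $(2^k,4,4)$, $(2^k,3,3)$, $(2^k,2,3)$ and $(4,3,3)$. The only 4--circuit with all labels 2 is $axbz$, and it is not prismatic. So the polyhedron exists.

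Let $\Gamma_k$ be the orientation preserving subgroup of its reflection group. The largest order of a torsion element of $\Gamma_k$ is $2^k$, so these groups are pairwise non-isomorphic. We claim that any homomorphism $\rho$ from $\Gamma_k$ to a group without elements of order four is trivial. Applied to cyclic groups of prime order, the claim shows that $\Gamma_k$ is perfect. It applies to $\SL_2(\F)$ by Lemma~\ref{lem:matrices}(1).

Denote each reflection by the name of its face. Write $i\sim j$ if $\rho(ij)=1$; this is an equivalence relation on faces. The rotations $ab$, $bc$ and $ca$ have 2--power order, so $\rho$ kills their squares. On the orientation preserving subgroup of $\langle a,u,b,c\rangle$, the map $\rho$ therefore factors through the group obtained by changing these three labels to 2. This is the rotation subgroup of the Coxeter group of type $A_3\times A_1$, which is isomorphic to $S_4$. The element $ab$ corresponds to $(12)(34)$, the square of a 4--cycle. Hence $a\sim b$.

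The same argument for $\langle b,v,c,a\rangle$ gives $b\sim c$. Now consider the faces $u,v,x,y,z$ in this order. Each has an edge labelled 2 and an edge labelled 3 leading to faces already known to be equivalent to $a$. The two rotations have the same image, which must then be trivial. So all faces are equivalent, and $\rho$ is trivial.
\end{proof}

The case that remains open is the following.

\begin{question}
Does every integer homology sphere containing an incompressible surface of genus at least two have a non-trivial $\SL_2$--representation in characteristic 2?
\end{question}

\section{Back at the zoo}\label{sec:zoo}

We now explain the three extended examples of \cite[\S5]{GT}, using the presentations given there.

\subsection{Pairs of pants and {\tt m137}}

\begin{proposition}\label{prop:pants}
Let $M$ have torus boundary. Let $P\subset M$ be a properly embedded pair of pants with all boundary curves of slope $\lambda$, and suppose that $M$ cut along $P$ is a handlebody. Over an algebraically closed field of any characteristic, a representation with $\tr\rho(\lambda)=2$ is reducible or satisfies $\rho(\lambda)=E$.
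\end{proposition}

\begin{proof}
Suppose that $\rho(\lambda)\neq E$, and view $\rho$ as a local system. The unique fixed line of $\rho(\lambda)$ defines a rank one subsystem over $\partial M$. The boundary curves of $P$ map to matrices $A$, $B$ and $AB$ of trace 2. So $\tr[A,B]=2$, and there is also a rank one subsystem over $P$. The two agree along $\partial P$ by uniqueness of the fixed line. Since the complement is a handlebody, $\pi_1(\partial M\cup P)$ maps onto $\pi_1(M)$. Hence $\rho$ is reducible.
\end{proof}

Suppose in addition that $M$ is hyperbolic and that filling along $\lambda$ gives $S^2\times S^1$. Then no irreducible representation has $\tr\rho(\lambda)=2$. Over $\C$, the holonomy has $\tr\rho(\lambda)=-2$. In characteristic 2 these two values coincide, and no irreducible representation is parabolic on the boundary.

The manifold {\tt m137} is a knot exterior in $S^2\times S^1$ containing a pair of pants \cite{Du}, and it is known to have non-integral traces \cite{RR}. For this manifold the mechanism can be read off from the presentation
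\[
\langle \M,\beta\mid \beta^{-1}\M^{-1}\beta^{-1}\M^{-1}\beta^2\M=\M\beta^{-2}\M^{-1}\beta^2\rangle .
\]
With $m_i=\beta^{-i}\M\beta^i$, the relation becomes the pair of pants relation $m_1m_0=m_2^{-1}m_0m_2$. If $\rho(\M)\neq E$ has trace 2, then $\rho(m_0)$ and $\rho(m_1)$ have the same fixed line, and so $\rho(\beta)$ preserves this line. If $\rho(\M)=E$, the image is cyclic. So in characteristic 2 no irreducible representation has meridian eigenvalue $m=1$. This is why the factor $m-1$ of the complex $A$--polynomial modulo 2 is missing from the $A$--polynomial in characteristic 2.

\subsection{A common relator}

The groups of {\tt m019(3,4)} and {\tt m188(2,3)} have generators $\alpha,\beta$ and share a relator, up to cyclic permutation. It is the relation of Dyck's surface:
\begin{equation}\label{eq:relator}
\alpha\beta^2\alpha\beta^2\alpha\beta^{-1}\alpha^3\beta^{-1}=x^2y^2z^2,\qquad x=\alpha\beta^2,\quad y=\alpha^{-1},\quad z=\alpha^3\beta^{-1}.
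\end{equation}

\begin{lemma}\label{lem:relator}
If $(\alpha,\beta)$ is an irreducible pair in $\SL_2(\F)$ for which the word \eqref{eq:relator} equals $E$, then one of the following holds:
\[
\text{\rm(i) } \alpha^2=(\alpha\beta)^2=E,\qquad
\text{\rm(ii) } \beta^2=(\alpha\beta)^2=E,\qquad
\text{\rm(iii) } \beta^2=\alpha^3=E .
\]
\end{lemma}

\begin{proof}
Let $s=\tr\alpha$, $t=\tr\beta$ and $r=\tr\alpha\beta$. If $\beta^2=E$, the relation becomes $(\alpha^3\beta)^2=E$. So $0=\tr(\alpha^3\beta)=(s+1)^2r$, which gives (ii) or (iii).

Now suppose that $t\neq0$, and apply Corollary~\ref{cor:xyz}. The first alternative gives (i). In the second, $\alpha\beta^2\alpha^{-1}$ commutes with $\alpha^2\beta^{-1}$, so $\beta^2$ commutes with $\alpha\beta^{-1}\alpha$. The same then holds for $\beta=(\beta^2+E)/t$. Put $w=\alpha\beta^{-1}$. Then $w^2$ commutes with both $w$ and $\beta$, so $w^2=E$. Hence
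\[
0=\tr(xyz)=\tr(w\beta^3w\beta w)=\tr(w\beta^4)=t^3s .
\]
So $\alpha^2=w^2=E$, which gives (i).
\end{proof}

\subsection{The closed examples {\tt m019(3,4)} and {\tt m188(2,3)}}

It remains to evaluate the second relator of each group in the three cases of Lemma~\ref{lem:relator}.
\[
\begin{array}{l|l|ccc}
&\text{second relator}&\text{(i)}&\text{(ii)}&\text{(iii)}\\ \hline
\texttt{m019(3,4)}&\alpha^3\beta^{-3}\alpha^3\beta^{-1}\alpha^4\beta^{-1}&\beta&\alpha^4\beta&\alpha\beta\\
\texttt{m188(2,3)}&\alpha^{-2}\beta^3\alpha^{-2}\beta^3\alpha\beta^{-1}\alpha\beta^3&\beta^{10}&1&(\alpha\beta)^4
\end{array}
\]
For {\tt m019(3,4)}, each case forces the image to be cyclic. So there is no irreducible representation in characteristic 2.

For {\tt m188(2,3)}, case (i) gives the two dihedral characters in which $\beta$ has order five. Case (ii) gives the whole line $t=r=0$. Case (iii) reduces to case (ii), since there are no elements of order four. These are the two points and the curve computed in \cite{GT}.

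\end{document}
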